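# Validity and breakdown of envelope equations for the Swift–Hohenberg equation with a nonlocal nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgan and Dawes formally derived three fifth-order envelope equations for the Swift–Hohenberg equation with a nonlinear convolution term, one for each of three scalings of the kernel width. We show that, after minor corrections, these are limits of a single nonlocal Ginzburg–Landau equation. We prove that this equation describes solutions of amplitude $\varepsilon$, with error $O(\varepsilon^2)$ in the supremum norm, for times of order $\varepsilon^{-4}$. The estimate is uniform in the kernel width.

For kernels of intermediate width the theorem requires the envelope to lie below an explicit threshold. We prove that the threshold is sharp: above it, some solutions leave the initial envelope in a slow time that tends to zero. This can happen even when the formally derived equation is semilinear and well posed.

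## 1 Introduction

Localised patterns are typically born where a Turing instability changes from supercritical to subcritical. Near such a point the cubic Ginzburg–Landau equation degenerates, and the envelope of the pattern is governed by terms of fifth order [1]. In models with nonlocal feedback, such as the optical model of Firth et al. [2], the range of the interaction competes with the lengthscale of the envelope.

Morgan and Dawes [3] studied this competition for

$$u_t=(r-L)u+N(u),\qquad L=(1+\partial_x^2)^2,\qquad N(u)=bu^2+su^3-qu^5-\gamma u\,(K_\sigma*u^2),\tag{1.1}$$

where $K_\sigma(x)=\sigma^{-1}K(x/\sigma)$. For $(s,q)=(-1,0)$ they found three envelope equations, corresponding to widths $\sigma$ of order $1$, $\varepsilon^{-1}$ and $\varepsilon^{-2}$. These are semilinear, quasilinear and nonlocal, respectively. The derivations are formal, the last two are for a Gaussian kernel, and the well-posedness of the quasilinear equation was left open.

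The closest rigorous result is that of Kuehn and Throm [4]. They justified the *cubic* Ginzburg–Landau equation for a fixed kernel, for times of order $\varepsilon^{-2}$. For local equations the degenerate case was justified by Shepeleva [5] and by Bitzer and Schneider [6]. Belin and Schneider [7] recently treated quasilinear pattern-forming systems, whose envelope equation is again the semilinear cubic one. To our knowledge none of the three fifth-order equations of [3] has been justified.

In this paper we justify all three, and the regimes between them, with one estimate, and we determine the amplitude at which the approximation fails. The main difficulty is that for $\sigma\sim\varepsilon^{-1}$ the nonlocal term is $\varepsilon^{-2}$ times too large, as an operator on bounded functions, for the usual Gronwall argument. It has to be absorbed into the diffusion, which is possible only below the threshold.

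We use Schneider's mode filters [8], weighted energy estimates as in [9], and a nonlinear instability argument in the manner of Guo and Strauss [10]. The linear mechanism behind the threshold has a conservative analogue in nonlocal Kerr media [11]. That a formally correct envelope equation can make wrong predictions was shown, in a different setting, by Schneider [12].

Section 2 states the results and section 3 derives the envelope equation. Section 4 reduces the equation for the error. Sections 5 and 6 prove validity and breakdown. Section 7 returns to the regimes of [3], and section 8 concludes.

## 2 The nonlocal term and the envelope equation

We pose (1.1) in the bounded uniformly continuous functions on $\mathbb R$, with supremum norm $\|\cdot\|$. This space contains periodic patterns, fronts and localised states. Solutions exist locally, and continue for as long as they are bounded.

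### 2.1 Properties of $K(x)$

We assume that $K$ is real and even, that $\int K=1$, that $(1+|x|^3)K\in L^1$, and that $(1+x^2)K$ has bounded variation. Gaussian and top hat kernels qualify, and $K$ may change sign.

Write $f_\theta(x)=\theta^{-1}f(x/\theta)$ and $\hat f(k)=\int fe^{-ikx}dx$. The function

$$g(x)=\int_{|x|}^\infty (y-|x|)K(y)\,dy$$

satisfies $(1+|x|)g\in L^1$, $g'\in L^1$ and $g''=K-\delta_0$. Hence $\hat g(k)=(1-\hat K(k))/k^2$ and

$$Jf:=\gamma(f-K_\sigma*f)=-\gamma\sigma^2\partial_x^2(g_\sigma*f).\tag{2.1}$$

### 2.2 Scalings

Put $\gamma_m=\gamma\hat K(m\sigma)$ and $\gamma_m'=\gamma\sigma\hat K'(m\sigma)$. We work near the codimension-two point:

$$X=\varepsilon^2x,\quad T=\varepsilon^4t,\quad r=\varepsilon^4\mu,\quad \tfrac{38}{9}b^2+3s-2\gamma-\gamma_2=\varepsilon^2\nu_3 .\tag{2.2}$$

Fix $M\ge2$. All parameters may depend on $\varepsilon$, subject to $|b|,|s|,|q|,|\gamma|,|\mu|,|\nu_3|\le M$. Define

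$$h=\varepsilon^2\sigma,\qquad \Lambda=\gamma\varepsilon^2\sigma^2,\qquad \Gamma=\sup_k\Lambda\hat g(k)\ge0 .$$

The envelope equation is

$$A_T=4A_{XX}+\mu A+\nu_3A|A|^2+\nu_5A|A|^4+i\nu_d|A|^2A_X+\frac{2\gamma}{\varepsilon^2}A\big(|A|^2-K_h*|A|^2\big),\tag{2.3}$$

where $\nu_d=\frac{32}{27}b^2+2\gamma_2'$ and

$$\nu_5=\tfrac{220}{27}b^4+\tfrac{362}{9}sb^2-\tfrac{2}{27}b^2(163\gamma+361\gamma_1+18\gamma_2+\gamma_3)+\tfrac3{64}\big(\tfrac29b^2+s-\gamma_2\big)^2-10q .\tag{2.4}$$

By (2.1) the last term of (2.3) equals $-2\Lambda A\,\partial_X^2(g_h*|A|^2)$. It is bounded on smooth envelopes when $|\gamma|\min(h^2,1)\le M\varepsilon^2$. We split this range into two cases:

- **(H1)** $|\gamma|\le M\varepsilon^2$, with $\sigma>0$ arbitrary;
- **(H2)** $|\Lambda|\le M$ and $h\le1$.

### 2.3 Main results

The *defect* $\mathcal E$ of a function $A(X,T)$ is the right-hand side of (2.3) minus $A_T$. Put $u_1=Ae^{ix}+c.c.$

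**Theorem 1 (validity).** *Suppose that for $0\le T\le T_0$*

$$\|A\|_{C^5}+\|A_T\|_{C^1}\le M\tag{2.5}$$

*and $\|\mathcal E\|\le M\varepsilon$. Assume either (H1), or (H2) together with*

$$\Gamma\|A(\cdot,T)\|^2\le1-1/M\qquad(0\le T\le T_0).\tag{2.6}$$

*There are $\varepsilon_0,C>0$, depending only on $K$, $M$ and $T_0$, with the following property. If $\varepsilon<\varepsilon_0$, every solution of (1.1) with $\|u-\varepsilon u_1\|\le M\varepsilon^2$ at $t=0$ exists on $[0,T_0/\varepsilon^4]$, and there satisfies*

$$\|u-\varepsilon u_1\|\le C\varepsilon^2 .$$

**Theorem 2 (breakdown).** *Assume (H2). Let $\|A_0\|_{C^5}\le M$ and $\Gamma\|A_0\|^2\ge1+1/M$, and put $u_1=A_0(\varepsilon^2x)e^{ix}+c.c.$ There are $h_0,c,C>0$, depending only on $K$ and $M$, with the following property. If $h\le h_0$, there are a solution of (1.1) and a time $t_*\le C\sigma^2\log(1/h)$ such that*

$$\|u(0)-\varepsilon u_1\|\le C\varepsilon h,\qquad \|u(t_*)-\varepsilon u_1\|\ge c\varepsilon .$$

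The slow time $\varepsilon^4t_*\le Ch^2\log(1/h)$ tends to zero with $h$. So no envelope that starts at $A_0$ and has bounded $A_T$ can describe this solution, whatever equation it satisfies. When $\sigma\sim\varepsilon^{-1}$, the initial errors in both theorems are $O(\varepsilon^2)$. When $h\ge h_0$, (H2) implies (H1) with a larger $M$, so there is no threshold.

The next result supplies envelopes for Theorem 1 at every width.

**Proposition 3.** *Let $\|A_0\|_{C^6}\le M$. Assume (H1), or (H2) with $\Gamma\|A_0\|^2\le1-1/M$. Then (2.3) has a solution with $A(\cdot,0)=A_0$ that satisfies the hypotheses of Theorem 1, with a time $T_0$ and an enlarged $M$ depending only on $K$ and $M$.*

Constants in $\lesssim$ and $O(\cdot)$ depend only on $K$, $M$ and $T_0$. We write $D=-i\partial_x$, and call the support of $\hat f$ the spectrum of $f$. If $p$ is the Fourier transform of a finite measure, then $p(D)$ is bounded in $\|\cdot\|$. In particular,

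$$\|(1-\chi(D))f\|\lesssim\|\partial_x^jf\|\qquad(j\geq 1)\tag{2.7}$$

whenever $\chi\in C_c^\infty$ equals $1$ near $0$. We fix an even $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$.

## 3 Derivation of a cubic–quintic Ginzburg–Landau equation

### 3.1 Expansion of the nonlocal term

We replace the formal series of [3] by estimates that hold at every width.

**Lemma 4.** *For each integer $m\ne0$, uniformly in $\sigma>0$, we have $|\sigma\hat K'(m\sigma)|\lesssim1$ and*

$$\begin{aligned}\|K_\sigma*(e^{imx}f)-\hat K(m\sigma)e^{imx}f\|&\lesssim\|f_x\|,\\ \|K_\sigma*(e^{imx}f)-e^{imx}(\hat K(m\sigma)f-i\sigma\hat K'(m\sigma)f_x)\|&\lesssim(1+\sigma)\|f_{xx}\|.\end{aligned}$$

*Proof.* For $j=1,2$ the total variation of $x^jK_\sigma$ is $O(\sigma^{j-1})$. So $k\,\partial_k^j\hat K_\sigma(k)$ is the transform of a measure of mass $O(\sigma^{j-1})$, which gives the first claim.

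Since $m+\theta k$ stays away from zero on the support of $\varphi$, the function $\varphi(k)(\partial_k^j\hat K_\sigma)(m+\theta k)$ is also the transform of such a measure, uniformly in $\theta\in[0,1]$. Taylor's formula with integral remainder proves both estimates for $\varphi(D)f$. For $(1-\varphi(D))f$ they follow from (2.7). ∎

Under (H2) we have $|\gamma|\sigma\le M/\varepsilon$, and we use (2.1) and the second estimate. Under (H1) we use the first estimate and the smallness of $\gamma$. In both cases, for $f(X)$ bounded in $C^2$,

$$Jf=O(\varepsilon^2),\qquad \gamma K_\sigma*(e^{imx}f)=e^{imx}(\gamma_mf-i\varepsilon^2\gamma_m'f_X)+O(\varepsilon^3)\quad(m\neq0).\tag{3.1}$$

### 3.2 Asymptotic expansion

Let $A$ satisfy (2.5). Following [3], set $\psi=\varepsilon u_1+\varepsilon^2u_2+\varepsilon^3u_3+\varepsilon^4u_4$, and let $\mathrm{Res}=(r-L)\psi+N(\psi)-\psi_t$. Let $\mathcal K$ multiply each term $e^{imx}f(X)$ by $\gamma_m$. This is the leading part of $\gamma K_\sigma*$.

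**Terms at $O(\varepsilon^2)$.** These cancel for

$$u_2=2b|A|^2+\tfrac b9(A^2e^{2ix}+c.c.).$$

**Terms at $O(\varepsilon^3)$.** The nonlinear terms are $2bu_1u_2+su_1^3-u_1\mathcal Ku_1^2$. By (2.2) their $e^{ix}$ coefficient is $\varepsilon^2\nu_3A|A|^2$, which moves to fifth order. The third harmonic cancels for

$$u_3=c_3A^3e^{3ix}+c.c.,\qquad 64c_3=\tfrac29b^2+s-\gamma_2 .$$

**Terms at $O(\varepsilon^4)$.** The term $-Lu_2$ contributes $\frac{16i}{3}bAA_Xe^{2ix}+c.c.$ The nonlinear terms are

$$b(u_2^2+2u_1u_3)+3su_1^2u_2-u_2\mathcal Ku_1^2-2u_1\mathcal K(u_1u_2).$$

They equal $c_0|A|^4+(c_2A^2|A|^2e^{2ix}+c_4A^4e^{4ix}+c.c.)$, where

$$\begin{aligned}c_0&=b\big[\tfrac{326}{81}b^2+\tfrac{38}3s-4\gamma-\tfrac{76}9\gamma_1-\tfrac29\gamma_2\big],\\ c_2&=b\big[\tfrac49b^2+2c_3+\tfrac{20}3s-\tfrac29(\gamma+19\gamma_1+9\gamma_2+\gamma_3)\big],\\ c_4&=b\big[\tfrac1{81}b^2+2c_3+\tfrac13s-\tfrac19(\gamma_2+2\gamma_3)\big].\end{aligned}$$

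All terms at this order cancel for

$$u_4=c_0|A|^4+\Big[\big(\tfrac{c_2}9A^2|A|^2+\tfrac{16i}{27}bAA_X\big)e^{2ix}+\tfrac{c_4}{225}A^4e^{4ix}+c.c.\Big].$$

**Terms at $O(\varepsilon^5)$.** The nonlinear terms are

$$2b(u_1u_4+u_2u_3)+3s(u_1u_2^2+u_1^2u_3)-qu_1^5-u_3\mathcal Ku_1^2-2u_2\mathcal K(u_1u_2)-u_1\mathcal K(2u_1u_3+u_2^2).$$

Their $e^{ix}$ coefficient is $\frac{32i}{27}b^2|A|^2A_X$ plus $A|A|^4$ times

$$2bc_0+\tfrac{2b}9(c_2+bc_3)+3s\big(\tfrac{362}{81}b^2+c_3\big)-10q-3\gamma_2c_3-\tfrac{b^2}{81}(326\gamma+722\gamma_1+36\gamma_2+2\gamma_3).$$

This expression simplifies to (2.4).

The corrections (3.1) to the cubic term add $2\varepsilon^{-2}AJ|A|^2+2i\gamma_2'|A|^2A_X$ to the $e^{ix}$ coefficient, together with a third harmonic and a remainder $O(\varepsilon^6)$ in $\mathrm{Res}$. The corrections to the higher nonlinear terms are $O(\varepsilon^6)$. The linear terms add $4A_{XX}+\mu A-A_T$. Therefore

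$$\mathrm{Res}=\varepsilon^5\big(\mathcal Ee^{ix}+p_3e^{3ix}+p_5e^{5ix}+c.c.\big)+O(\varepsilon^6),\tag{3.2}$$

where $p_3$ and $p_5$ are polynomials in $A$, $\bar A$ and $A_X$ with bounded coefficients. Note that (2.5) alone gives $\|\mathcal E\|\lesssim1$.

## 4 Reduction of the error equation

### 4.1 Critical and stable modes

Put $\delta=1/(10M)$. Choose an even $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ on $[-\delta/2,\delta/2]$. Define

$$\Pi u=\chi(D)(e^{-ix}u),\qquad E_s=1-\chi(D-1)-\chi(D+1).$$

Let $E_e$ be a smooth multiplier equal to $1$ within $2\delta$ of $\{0,\pm2\}$ and supported within $3\delta$ of this set. Decompose

$$u=u_c+S(u_c)+w,\qquad u_c=ae^{ix}+c.c.,\quad a=\Pi u,\quad S(u_c)=bL^{-1}E_e(u_c^2).$$

The spectrum of $w$ stays at distance $\delta/2$ from $\pm1$. On such functions $e^{(r-L)t}$ has norm $O(e^{-ct})$; see [8].

Decompose $\psi$ in the same way, with $\alpha=\Pi\psi$, $\psi_c$ and $w_\psi$, and put $\tilde A=\alpha/\varepsilon$. From (2.7) and section 3,

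$$\|\tilde A-A\|\lesssim\varepsilon^8,\quad\|\partial_x^j\tilde A\|\lesssim\varepsilon^{2j}\ (j\le4),\quad\|\alpha_t\|\lesssim\varepsilon^5,\quad\|w_\psi\|\lesssim\varepsilon^3,\quad\|E_ew_\psi\|\lesssim\varepsilon^4 .\tag{4.1}$$

Similarly, (3.2) gives $\|\mathrm{Res}\|\lesssim\varepsilon^5$ and $\|\Pi\,\mathrm{Res}\|\lesssim\varepsilon^6+\varepsilon^5\|\mathcal E\|$.

Let $P_3$ and $P_4$ be the parts of $N(u_c+S(u_c))$ of degree three and four in $u_c$. Define $H$ by

$$N(u)=bu_c^2+P_3+P_4+2bu_cw+H .$$

The terms of $H$ without $w$ have degree at least five in $u_c$. Those linear in $w$ have degree at least two in $u_c$.

The spectrum of $P_3$ lies within $3\delta$ of the odd integers, and that of $P_4$ within $4\delta$ of the even integers. Thus

$$E_eP_3=0,\qquad\Pi P_4=\Pi u_c^2=0,\qquad\Pi(u_cw)=\Pi(u_cE_ew).$$

With $\lambda(k)=k^2(2+k)^2$, equation (1.1) becomes

$$\begin{aligned}a_t&=(r-\lambda(D))a+\Pi[P_3+2bu_cE_ew+H],\\ w_t&=(r-L)w+E_s[P_3+P_4+2bu_cw+H]+(r-\partial_t)S(u_c).\end{aligned}\tag{4.2}$$

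The pair $(\alpha,w_\psi)$ satisfies (4.2) up to the terms $\Pi\,\mathrm{Res}$ and $E_s\mathrm{Res}$.

### 4.2 The reduced equation

Put $B=a-\alpha$ and $W=w-w_\psi$, and let

$$\beta(t)=\varepsilon^2\|B\|+\|B_x\|,\qquad\beta^\sharp(t)=\int_0^te^{-c(t-t')}\beta(t')\,dt',$$

with $c>0$ small. On the spectrum of $B$ we have $\lambda(k)=k^2(4+d(k))$, where $d(k)=(4k+k^2)\varphi(k/2\delta)$. Note that $|d|\le9\delta$.

**Lemma 5.** *Assume (2.5) and either (H1) or (H2). Suppose that $\|W(0)\|\lesssim\varepsilon^2$ and that $\|B\|\le\varepsilon$ on $[0,t_1]$. Then, for small $\varepsilon$, on this interval $\|W\|\lesssim\varepsilon^2$ and*

$$B_t=\partial_x(4+d(D))B_x+4\alpha J\,\mathrm{Re}(\bar\alpha B)+Q+f,\tag{4.3}$$

*where $Q=2\alpha J|B|^2+2BJ(|a|^2-|\alpha|^2)$ and*

$$\|f\|\lesssim\varepsilon^2(\beta+\beta^\sharp)+\varepsilon^3e^{-ct}+\varepsilon^6+\varepsilon^5\|\mathcal E\|.\tag{4.4}$$

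*Proof.* **Stable modes.** While $\|w\|\le\varepsilon$, we have $\|a_t\|\lesssim\varepsilon$, and the forcing in the equation for $w$ is $O(\varepsilon^2)$. By continuity, $\|w\|\lesssim\varepsilon^2$ throughout.

We now subtract the two copies of (4.2). By (4.1) and the structure of $H$, the difference of the $H$ terms is $O(\varepsilon^2\|W\|+\varepsilon^4\|B\|)$. Since $B$ has bounded spectrum,

$$\|B_t\|\lesssim\beta+\varepsilon\|W\|+\varepsilon^5 .$$

In the equation for $W$, the difference of the $P_3$ terms is $O(\varepsilon^2\|B\|)=O(\beta)$. The remaining forcing is bounded by a multiple of

$$\varepsilon^3\|B\|+\varepsilon\|W\|+\varepsilon\|B_t\|+\varepsilon^5\lesssim\varepsilon\beta+\varepsilon\|W\|+\varepsilon^5 .$$

We apply Duhamel's formula first to $W$, absorbing $\varepsilon\|W\|$ by Gronwall's inequality. We then apply it to $E_eW$, whose equation does not contain $P_3$. After decreasing $c$,

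$$\|W\|\lesssim\varepsilon^2e^{-ct}+\beta^\sharp+\varepsilon^5,\qquad\|E_eW\|\lesssim\varepsilon^2e^{-ct}+\varepsilon\beta^\sharp+\varepsilon^5 .$$

In the equation for $B$, the terms other than $\lambda(D)B$ and the difference of the $\Pi P_3$ terms are

$$O\big(\varepsilon\|E_eW\|+\varepsilon^2\|W\|+\varepsilon^4\|B\|+\|\Pi\,\mathrm{Res}\|\big).$$

They therefore satisfy (4.4).

**Cubic terms.** By (2.2) and Lemma 4,

$$\Pi P_3=\chi(D)\big[\varepsilon^2\nu_3a|a|^2+2aJ|a|^2+a\,\Theta_0(|a|^2)+\bar a\,\Theta_2(a^2)\big].$$

Here the linear operators $\Theta_m$ record the variation of the symbols of $L^{-1}$ and $K_\sigma*$ about $k=m$, apart from the part already contained in $J$. They satisfy $\|\Theta_mF\|\lesssim\|F_x\|$.

The $x$-derivatives of $|a|^2-|\alpha|^2$ and of $a^2-\alpha^2$ are $O(\varepsilon\beta)$. Hence the differences of the first, third and fourth terms are $O(\varepsilon^2\beta)$.

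The difference of the second terms is

$$F=2BJ|\alpha|^2+2aJ(|a|^2-|\alpha|^2)=2BJ|\alpha|^2+4\alpha J\,\mathrm{Re}(\bar\alpha B)+Q .$$

As $J$ is bounded, the first form gives $\|F_x\|\lesssim\varepsilon^2\beta$. By (2.7), the factor $\chi(D)$ can be removed at a cost $O(\varepsilon^2\beta)$. Finally $\|J|\alpha|^2\|\lesssim\varepsilon^4$, by (H1) or by (2.1). ∎

Clearly $\|Q\|\lesssim|\gamma|\varepsilon\|B\|^2$. Under (H2), formula (2.1) and Landau's inequality $\|B_x\|^2\lesssim\|B\|\|B_{xx}\|$ also give

$$\|Q\|\lesssim\varepsilon^{-1}\|B\|\|B_{xx}\|+\varepsilon^2\beta .\tag{4.5}$$

## 5 Validity below the threshold

### 5.1 The linearised equation

Under (H2), define

$$\mathcal DV=(4+d(D))V-4\Lambda\tilde A\;g_\sigma*\mathrm{Re}(\bar{\tilde A}V).$$

By (2.1) and (4.1), the first two terms on the right of (4.3) equal $\partial_x(\mathcal DB_x)+O(\varepsilon^2\beta)$.

Under (H1), define $\mathcal D=4+d(D)$. The nonlocal terms in (4.3), including $Q$, are then $O(\varepsilon^2\beta)$.

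Let $\langle\cdot,\cdot\rangle$ be the real $L^2$ inner product. Plancherel's theorem and (2.6) give, for small $\varepsilon$,

$$\langle\mathcal DV,V\rangle\ge(4-9\delta-4\Gamma\|\tilde A\|^2)\|V\|_2^2\ge\tfrac2M\|V\|_2^2 .\tag{5.1}$$

Under (H1) the term containing $\Gamma$ is absent. The lower bound persists if either convolution term is deleted from $\mathcal D$.

**Lemma 6.** *The solution operator $U(t,t')$ of $V_t=\partial_x(\mathcal DV_x)$ satisfies*

$$\|\partial_x^jU(t,t')V\|\lesssim(t-t')^{-j/2}\|V\|,\qquad j=0,1,2,\quad0\le t'<t\le T_0/\varepsilon^4 .$$

*Proof.* For fixed parameters the equation is a bounded perturbation of the heat equation. So $U$ exists, and it suffices to consider smooth data.

Put $\ell=\sqrt{t-t'}$. Use $y=x/\ell$ as the space variable, and rescale $[t',t]$ to $0\le\tau\le1$. The coefficient $\tilde A$ is now bounded in $C^4$, since $\ell\varepsilon^2\lesssim1$. The two kernels in $\mathcal D$ have widths $1/\ell$ and $\sigma/\ell$. Call a kernel *wide* if its width exceeds $1$, and *narrow* otherwise.

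The first two derivatives of a wide kernel are measures of bounded mass. After moving derivatives onto the kernel, its contribution $\mathcal WV$ to the equation is therefore of order zero. Delete the wide terms from $\mathcal D$.

Let $\rho_z(y)=(1+\eta^2(y-z)^2)^{-1/2}$ and $n(V)=\sup_z\|\rho_zV\|_2$. Convolution with a finite measure is bounded in the norm $n$, so

$$n(\partial^j\mathcal WV)\lesssim\sum_{i\le j}n(\partial^iV),\qquad j\le3 .$$

We have $|\rho_z(y)/\rho_z(y')-1|\le\eta|y-y'|$, and narrow kernels have bounded first moments. Hence

$$\|\rho_z\mathcal DV-\mathcal D(\rho_zV)\|_2\le C\eta\|\rho_zV\|_2,$$

with $C$ independent of $\eta$. Fix $\eta$ with $C\eta\le1/M$.

If $V_\tau=\partial_y(\mathcal DV_y+F_1)+F_0$, then testing with $\rho_z^2V$ and using (5.1) gives

$$\frac d{d\tau}\|\rho_zV\|_2^2+c\|\rho_zV_y\|_2^2\lesssim\|\rho_zV\|_2^2+\|\rho_zF_1\|_2^2+\|\rho_zF_0\|_2\|\rho_zV\|_2 .\tag{5.2}$$

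Apply this to $\partial^jV$, with $F_1=[\partial^j,\mathcal D]V_y$ and $F_0=\partial^j\mathcal WV$. The right-hand side is then $O(\sum_{i\le j}n(\partial^iV)^2)$. Set

$$\Phi_z(\tau)=\sum_{j=0}^3(\vartheta\tau)^j\|\rho_z\partial^jV\|_2^2 .$$

For small fixed $\vartheta$, the derivative of the $j$th time weight is absorbed by the dissipation at level $j-1$. Thus $\Phi_z'\lesssim\sup_{z'}\Phi_{z'}$.

Gronwall's inequality gives $\sup_z\Phi_z(1)\lesssim\|V(0)\|^2$. By Sobolev's inequality, $\|V(1)\|_{C^2}\lesssim\|V(0)\|$. Undoing the scaling proves the lemma. ∎

### 5.2 Proof of Theorem 1

Initially $\|B\|+\|W\|\lesssim\varepsilon^2$. We work on the maximal subinterval of $[0,T_0/\varepsilon^4]$ on which $\|B\|\le\varepsilon^{3/2}$. Write $\langle t\rangle=1+t$ and $\mathcal L=\log(1/\varepsilon)$, and set

$$Y(t)=\sup_{t'\le t}\big(\|B\|+\langle t'\rangle^{1/2}\|B_x\|\big),\qquad Z(t)=\sup_{t'\le t}\langle t'\rangle\|B_{xx}\| .$$

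Since $\varepsilon^2\lesssim\langle t\rangle^{-1/2}$, we have $\beta+\beta^\sharp\lesssim\langle t\rangle^{-1/2}Y$. By Lemma 5 and (4.5), $B_t=\partial_x(\mathcal DB_x)+F$ with

$$\|F\|\lesssim\varepsilon^{1/2}\langle t\rangle^{-1}Z+\varepsilon^2\langle t\rangle^{-1/2}Y+\varepsilon^3e^{-ct}+\varepsilon^6 .\tag{5.3}$$

As $B=\varphi(D)B$, we may apply $\varphi(D)$ to Duhamel's formula. This removes the singularity in Lemma 6 and gives

$$\|\partial_x^jB(t)\|\lesssim\varepsilon^2\langle t\rangle^{-j/2}+\int_0^t\langle t-t'\rangle^{-j/2}\|F(t')\|\,dt',\qquad j=0,1,2 .$$

We shall use $\int_0^t\langle t-t'\rangle^{-j/2}\langle t'\rangle^{-1}dt'\lesssim\mathcal L\langle t\rangle^{-j/2}$.

For $j=2$, bound (5.3) by $\langle t\rangle^{-1}(\varepsilon^{1/2}Z+Y+\varepsilon^2)$. For small $\varepsilon$ this yields

$$Z\lesssim\mathcal L(Y+\varepsilon^2).$$

For $j=0,1$, the first term of (5.3) contributes $O(\varepsilon^{1/2}\mathcal L^2(Y+\varepsilon^2))$ to $Y$, which can be absorbed. The last two terms contribute $O(\varepsilon^2)$. For the second term we use $\langle t\rangle^{1/2}\le\langle t-t'\rangle^{1/2}+\langle t'\rangle^{1/2}$. Regarding the nondecreasing function $Y$ as a function of slow time, we obtain

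$$Y(T)\lesssim\varepsilon^2+\int_0^T\big[(T-T')^{-1/2}+T'^{-1/2}\big]Y(T')\,dT' .$$

The integral operator has norm $O(R^{-1/2})$ in the norm $\sup e^{-RT}|Y|$. Choosing $R$ large and fixed gives $Y\lesssim\varepsilon^2$.

This improves the assumed bound, so the interval is all of $[0,T_0/\varepsilon^4]$. Finally,

$$\|u-\varepsilon u_1\|\lesssim\|B\|+\|W\|+\varepsilon^2\lesssim\varepsilon^2 .\qquad∎$$

### 5.3 Proof of Proposition 3

Under (H1), equation (2.3) is semilinear with uniformly bounded coefficients, and Duhamel's formula for the heat equation proves the claim.

Under (H2) it is semilinear for each fixed $h$. It thus has a local solution, smooth for $T>0$, which continues while $\|A\|_{C^1}$ is bounded. We need bounds independent of $h$.

For $j\le6$, the function $V=\partial_X^jA$ satisfies

$$V_T=\partial_X\big(4V_X-4\Lambda A\;g_h*\mathrm{Re}(\bar AV_X)\big)+F_0 .$$

In each term of $F_0$, one factor carries at most $j+1$ derivatives and the others carry at most four. The kernel $g_h$ is narrow, so (5.2) applies while $\Gamma\|A\|^2\le1-1/(2M)$, with constants that depend only on $K$ and $M$.

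Let $n_6=\sum_{j\le6}n(\partial_X^jA)$, which controls $\|A\|_{C^5}$. Sum (5.2) over $j$, and absorb the seventh derivative by Young's inequality. Then $\frac d{dT}\sum_j\|\rho_z\partial_X^jA\|_2^2$ is bounded by a fixed polynomial in $n_6$. The same is true of $\|A_T\|_{C^1}$, directly from the equation. A continuity argument gives a uniform time $T_0$ on which (2.5) and (2.6) hold with a larger $M$. ∎

## 6 Breakdown above the threshold

We now prove Theorem 2. Its hypotheses force $|\Lambda|\gtrsim1$, and so $\sigma^{-1}\lesssim\varepsilon\lesssim h$. Construct $\psi$ from the time-independent envelope $A=A_0$, for which $\|\mathcal E\|\lesssim1$.

### 6.1 The unstable perturbation

In the variables $y=x/\sigma$, $\tau=t/\sigma^2$ and $V=B/\varepsilon$, equation (4.3) reads

$$V_\tau=\partial_y\big(4+d(D/\sigma)\big)V_y+4\Lambda\tilde A\,(1-K*)\,\mathrm{Re}(\bar{\tilde A}V)+F,\qquad F=\sigma^2(Q+f)/\varepsilon,\tag{6.1}$$

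with $\|\tilde A_y\|\lesssim h$. Define

$$\omega=\max_k\big[-4k^2+4\Lambda\|\tilde A\|^2(1-\hat K(k))\big]=\max_k4k^2\big[\Lambda\hat g(k)\|\tilde A\|^2-1\big].$$

Since $\hat g$ is uniformly continuous and $\Gamma\|\tilde A\|^2\ge1+1/(2M)$, we have $1\lesssim\omega\lesssim1$. The maximum is attained at some $k_*=O(1)$.

Choose $y_0$ with $|\tilde A(y_0)|\ge\|\tilde A\|-h$, and put $\zeta=\tilde A(y_0)/|\tilde A(y_0)|$. Take

$$u(0)=\psi+\varepsilon h\,(\zeta e^{ix}+c.c.)\cos k_*(y-y_0).$$

Then $\|u(0)-\varepsilon u_1\|\lesssim\varepsilon h$, $V(0)=h\zeta\cos k_*(y-y_0)$ and $\|W(0)\|\lesssim\varepsilon^2$.

Let $v(\tau)=he^{\omega\tau}$, and define $\tau_*$ by $v(\tau_*)=v_*$, where $v_*\le1/3$ is a small constant chosen below. We work on the maximal subinterval of $[0,\tau_*]$ on which $\|V\|\le3v$. Lemma 5 applies there.

With $Z(\tau)=\sup_{\tau'\le\tau}\|V_y\|/v$, the bound $\|Q\|\lesssim|\gamma|\varepsilon\|B\|^2$ and (4.4) give

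$$\|F\|\lesssim v^2+h(1+Z)v+\sigma^2\varepsilon^2e^{-c\sigma^2\tau}.\tag{6.2}$$

To bound $Z$, treat the nonlocal term of (6.1) as a forcing of size $O(v)$, and apply Lemma 6 with $\mathcal D=4+d(D)$. This gives

$$\|V_y(\tau)\|\lesssim h+\int_0^\tau(\tau-\tau')^{-1/2}\big(v+hZv+\sigma^2\varepsilon^2e^{-c\sigma^2\tau'}\big)d\tau'\lesssim(1+hZ)\,v(\tau).$$

Hence $Z\lesssim1$ for small $h$.

### 6.2 Freezing the envelope

Fix any $y_1$, and replace $\tilde A$ by $\tilde A(y_1)$ in the linear part of (6.1). The error at $y$ is $O(h(1+|y-y_1|)\|V\|)$.

On the vector $(V,\bar V)$, the frozen operator has the Hermitian symbol

$$\Omega(k)=-k^2\begin{pmatrix}4+d(k/\sigma)&0\\0&4+d(-k/\sigma)\end{pmatrix}+2\Lambda(1-\hat K(k))\,\mathbf a\mathbf a^*,\qquad\mathbf a=\begin{pmatrix}\tilde A(y_1)\\ \overline{\tilde A(y_1)}\end{pmatrix}.$$

Its largest eigenvalue $\omega_1(k)$ is at most $\min(\omega+Ch,\;C-3k^2)$. Also $|\Omega'|\lesssim1+|k|$ and $|\Omega''|\lesssim1$.

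The Green's function $G$ has transform $\hat G=e^{\tau\Omega}$. Differentiating the exponential gives

$$|\hat G|\le e^{\tau\omega_1},\qquad|\hat G'|\lesssim\tau(1+|k|)e^{\tau\omega_1},\qquad|\hat G''|\lesssim(\tau+\tau^2(1+k^2))e^{\tau\omega_1}.$$

For $j=0,1,2$, the norm $\|\partial_k^j\hat G\|_2$ is therefore $O(\tau^{j/2-1/4})$ when $\tau\le1$. It is $O(\tau^je^{\omega\tau})$ when $1\le\tau\le\tau_*$, because $h\tau_*\le1$. Applying Carlson's inequality $\|f\|_1\lesssim\|\hat f\|_2^{1/2}\|\hat f'\|_2^{1/2}$ to $G$ and $yG$ gives

$$\int(1+|y|)\,|G(y,\tau)|\,dy\lesssim(1+\tau)^2e^{\omega\tau}.$$

Let $V_1$ be the solution of the frozen linear equation with data $V(0)$. Evaluate Duhamel's formula at $y=y_1$ and use (6.2). Since $\omega\gtrsim1$ and $\varepsilon^2\lesssim h^2$, we obtain

$$|V(y_1,\tau)-V_1(y_1,\tau)|\lesssim v(\tau)\big(h(1+\tau)^3+v(\tau)\big).\tag{6.3}$$

The data contain only the wavenumbers $\pm k_*$. So $|V_1|\le he^{(\omega+Ch)\tau}\le2v$, for every choice of $y_1$.

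For $y_1=y_0$, the matrices $\Omega(\pm k_*)$ differ by $O(h)$ from the matrix obtained by setting $d=0$ and $\tilde A(y_0)=\|\tilde A\|\zeta$. That matrix has eigenvector $(\zeta,\bar\zeta)$ with its largest eigenvalue, $\omega$. Hence

$$V_1(y_0,\tau)=v(\tau)\big(\zeta+O(h\tau)\big).$$

Choose $v_*$ and then $h_0$ small enough that the right-hand side of (6.3) is at most $v/4$ and the last error term is at most $1/4$. This is possible because $\tau_*\lesssim\log(1/h)$. Then $\|V\|\le9v/4$, so the interval extends to $\tau_*$, and $|V(y_0,\tau_*)|\ge v_*/2$.

At $t_*=\sigma^2\tau_*$ we conclude that $\|u-\psi\|\gtrsim\|B\|\ge\varepsilon v_*/2$. Since $\|\psi-\varepsilon u_1\|\lesssim\varepsilon^2$, Theorem 2 follows. ∎

## 7 Short and longer range nonlocal interactions

Theorem 1 allows a defect $O(\varepsilon)$, so it applies directly to solutions of the limiting equations that satisfy (2.5). In this section $(s,q)=(-1,0)$, and comparisons refer to the arXiv version of [3].

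### 7.1 Fixed width

For fixed $\sigma$ and $\gamma$, both $\Gamma$ and the last term of (2.3) are $O(\varepsilon^2)$. The cubic–quintic equation is therefore valid with no restriction on the amplitude.

Our $\nu_5$ is the coefficient $C_6-\gamma C_7$ of [3]. Our $\nu_d$ differs from their $C_8$ in the sign of $2\gamma_2'$. The sign can be checked on a plane wave $a\propto e^{ikx}$. Its second harmonic contributes $-\gamma\hat K(\sigma(2+2k))\approx-\gamma_2-2k\gamma_2'$ to the cubic coefficient, while $i\nu_d|a|^2a_x=-k\nu_d|a|^2a$.

### 7.2 Intermediate width

For fixed $\gamma$ and $\sigma=\Sigma/\varepsilon$, we have $\Lambda=\gamma\Sigma^2$ and $h=\varepsilon\Sigma$. Put $K_2=\int x^2K=2\hat g(0)$. Up to a defect $O(\varepsilon)$, equation (2.3) becomes

$$A_T=4A_{XX}+\mu A+\nu_3A|A|^2+\nu_5A|A|^4+i\nu_d|A|^2A_X-\gamma\Sigma^2K_2\,A\,(|A|^2)_{XX}.\tag{7.1}$$

For the unit Gaussian $K_G$ this is the quasilinear equation of [3].

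If $K\ge0$, then $0\le\hat g\le\hat g(0)$, so $\Gamma=\max(\gamma,0)\Sigma^2K_2/2$. For $\gamma<0$, equation (7.1) is thus valid at all amplitudes. For $\gamma>0$,

$$\text{(7.1) is valid if }\ \gamma\Sigma^2K_2\sup|A|^2<2,\qquad\text{and fails if }\ \gamma\Sigma^2K_2\|A_0\|^2>2 .$$

This is also where (7.1) loses parabolicity. For the Gaussian, [3] anticipated singular behaviour near $\gamma\Sigma^2|A|^2=4$; the critical value is $2$.

For kernels that change sign, the threshold cannot be read off from (7.1). Take $K=\frac12(3-x^2)K_G$, so that $\hat K=(1+k^2/2)e^{-k^2/2}$ and $K_2=0$. Then (7.1) is semilinear, locally well posed, and independent of $\Sigma$. However,

$$\hat g(2)=\tfrac14(1-3e^{-2})>\tfrac17,$$

so Theorem 2 applies whenever $\gamma\Sigma^2\|A_0\|^2\ge7$. For $\gamma>0$, the same nonzero smooth solution of (7.1) is a correct prediction for small $\Sigma$ and a wrong one for large $\Sigma$.

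### 7.3 Width comparable with the envelope

Let $\gamma=\varepsilon^2\tilde\gamma$, $\sigma=\Sigma/\varepsilon^2$ and $b=b_0+\varepsilon^2b_2$, with $b_0^2=27/38$. Then (H1) holds. Up to a defect $O(\varepsilon^2)$, equation (2.3) becomes

$$A_T=4A_{XX}+\mu A+\tfrac{76}9b_0b_2A|A|^2-\tfrac{8820}{361}A|A|^4+\tfrac{16i}{19}|A|^2A_X-2\tilde\gamma A\,(K_\Sigma*|A|^2).$$

This equation is valid at all amplitudes. It is the integral equation of [3], with the factor $A$ and the normalisation of the kernel restored in the last term.

## 8 Conclusions

Equation (2.3) describes the nonlocal Swift–Hohenberg equation near its codimension-two point on the full fifth-order timescale, uniformly in the width of the kernel. In the range $|\gamma|\min(h^2,1)\lesssim\varepsilon^2$, the only obstruction is a modulational instability on the lengthscale of the kernel. It is present when $h\ll1$ and $\Gamma\|A\|^2>1$.

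We have not treated the borderline case $\Gamma\|A\|^2=1$, or couplings stronger than this range allows. We also do not know the eventual fate of the solutions in Theorem 2; in particular, whether they grow to amplitudes of order one. The exponentially small effects responsible for homoclinic snaking lie beyond the accuracy of Theorem 1.
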